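\documentclass[12pt,a4paper,oneside,reqno]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Almost sure solvability of the fractional Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Nirenberg problem of order $2\gamma\in(0,n]$ on $\Sn$, $n\ge2$, when the prescribed curvature is a Gaussian field of regularity $s$. If $s<2$, then almost surely there are infinitely many solutions as soon as the curvature is positive somewhere. If $s\ge2$, the Kazdan--Warner obstruction occurs with positive probability. The existence statement also holds for the scalar curvature in every positive conformal class of dimension at least four. For smooth data, we show that the proportion of polynomials of degree at most $N$ which are not curvatures decays exponentially in a power of $N$.
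\end{abstract}
\maketitle

\section{Introduction}

Nirenberg asked which functions $K$ on the round sphere $(\Sn,g_0)$ are the Gauss or scalar curvature of a metric conformal to $g_0$. The question makes sense for each of the curvatures $Q_\gamma$ attached to the conformally covariant operators of Graham and Zworski \cite{GZ}. On $\Sn$, the operator $P_\gamma$ of order $2\gamma$ multiplies spherical harmonics of degree $\ell$ by $\Gamma(\ell+\frac n2+\gamma)/\Gamma(\ell+\frac n2-\gamma)$, and one has to solve
\begin{equation}\label{e:main}
\begin{cases}
P_\gamma u=Ku^{\frac{n+2\gamma}{n-2\gamma}},\quad u>0,&\text{if }0<\gamma<\frac n2,\\
P_\gamma u+(n-1)!=Ke^{nu},&\text{if }\gamma=\frac n2.
\end{cases}
\end{equation}
The classical problem is the case $\gamma=1$. By a solution we mean a continuous function which satisfies \eqref{e:main} in the sense of distributions. Solutions are classical when $K$ is H\"older continuous, and smooth when $K$ is smooth.

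Integrating \eqref{e:main} shows that $K$ must be positive somewhere. This is not sufficient. If $K\in C^1$ and $g$ is the metric given by a solution, then
\begin{equation}\label{e:KW}
\int_{\Sn}VK\,dvol_g=0\quad\text{for every conformal vector field }V,
\end{equation}
see \cite{KW,BE,JLX3}. So a function which increases strictly along a conformal flow is never a curvature.

The known sufficient conditions use symmetry, or detailed information on the critical points of $K$. We mention Chang and Yang \cite{CY87,CY91}, Escobar and Schoen \cite{ES}, Bahri and Coron \cite{BC} and Li \cite{Li1,Li2} for $\gamma=1$, and Jin, Li and Xiong \cite{JLX2,JLX3} for other orders. For $n\ge4$ and $\gamma\in(0,1)$, Chen, Liu and Zheng \cite{CLZ} derived an Euler--Hopf criterion from the critical points at infinity and applied it to functions close to a constant. Malchiodi and Mayer \cite{MM} treated Morse functions under an explicit pinching condition. For multiplicity, see \cite{WY,ABE}.

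Less is known about the size of the set of curvatures. By results of Li \cite{Li1,Li2}, scalar curvatures are dense among positive functions in $C^{1,\alpha}$ for every $\alpha<1$. See also \cite{Nd}, and \cite{TWZ} for $C^0$ density in the fractional case. These results modify $K$ in a specially designed way. Since even an open dense set can have small measure, they do not say whether a function chosen at random is a curvature. That is the question we answer here. The opposite question, on the curvature of a random metric, was studied in \cite{CJW}.

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge2$, and let $s>0$. We consider random functions satisfying the following condition.
\begin{quote}
$({\bf G}_s)$ $K=K_0+X$, where $K_0\in C^\infty(M)$ and $X$ is a centered Gaussian random element of $C(M)$ whose Cameron--Martin space $\cH$ is $H^{s+n/2}(M)$, with an equivalent norm.
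\end{quote}
The basic example is
$$
X=\sum_i\alpha_i\xi_ie_i,\qquad \alpha_i\asymp(1+\lambda_i)^{-\frac s2-\frac n4},
$$
where the $e_i$ are orthonormal eigenfunctions of $-\Delta_g$ with eigenvalues $\lambda_i$, and the $\xi_i$ are independent standard normal variables. The number $s$ is the H\"older regularity of $K$.

\begin{theorem}\label{t:main}
Let $n\ge2$ and let $K$ satisfy $({\bf G}_s)$ on $\Sn$.
\begin{enumerate}
\item If $s<2$, then almost surely on the event $\{\max K>0\}$, problem \eqref{e:main} has infinitely many solutions for every $\gamma\in(0,\frac n2]$.
\item If $s\ge2$, then with positive probability $K$ is everywhere positive and \eqref{e:main} has no solution for any $\gamma\in(0,\frac n2]$.
\end{enumerate}
\end{theorem}

Thus the trivial necessary condition is almost surely sufficient if and only if $s<2$. There is no assumption of symmetry, pinching or index counting, and the threshold depends on neither $n$ nor $\gamma$.

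The existence part is not special to the sphere.

\begin{theorem}\label{t:manifold}
Let $0<\gamma<\frac n2$ and $0<s<\theta<2$. Let $G$ be positive and continuous off the diagonal of $M\times M$, and assume that for some $c_G>0$,
\begin{equation}\label{e:green}
G(x,y)=c_G\,d(x,y)^{2\gamma-n}\big(1+O(d(x,y)^\theta)\big).
\end{equation}
If $K$ satisfies $({\bf G}_s)$ on $M$, then almost surely on $\{\max K>0\}$ the equation
\begin{equation}\label{e:integral}
u(x)=\int_MG(x,y)K(y)u(y)^{\frac{n+2\gamma}{n-2\gamma}}\,dvol_g(y)
\end{equation}
has infinitely many positive continuous solutions.
\end{theorem}

In a positive conformal class, the Green function of the conformal Laplacian is positive and satisfies \eqref{e:green} with $\gamma=1$ for all $\theta<\min\{2,n-2\}$. This follows from the usual parametrix construction \cite[Chapter 4]{Au}. Hence we have

\begin{corollary}\label{c:scalar}
Let $(M,g)$ have dimension $n\ge3$ and positive Yamabe constant, and let $K$ satisfy $({\bf G}_s)$ with $s<\min\{2,n-2\}$. Almost surely, $K$ is the scalar curvature of a metric conformal to $g$ if and only if it is positive somewhere, and in that case there are infinitely many such metrics.
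\end{corollary}

Our last result concerns smooth curvatures. Let $\mathcal P_N$ be the space of restrictions to $\Sn$ of polynomials of degree at most $N$.

\begin{theorem}\label{t:poly}
Let $n\ge2$ and $\gamma\in(0,\frac n2]$, and let $0<\beta\le n$ with $\beta<8\gamma$. Choose $K$ uniformly in the $L^2$ unit sphere of $\mathcal P_N$. There are $c,C>0$ such that, for large $N$, problem \eqref{e:main} has at least $cN^n$ solutions with probability at least $1-e^{-cN^\beta}$. It has no solution with probability at least $e^{-CN^n}$.
\end{theorem}

\begin{remark}
For $s=2$ the function $K$ is almost surely not of class $C^2$, because $\cH\not\subset C^2$. So the borderline case of Theorem \ref{t:main} does not follow from the stability of the obstruction in $C^2$. In Theorem \ref{t:poly} one may take $\beta=n$ when $n<8\gamma$, and the rate is then optimal. This covers the classical problem for $2\le n\le7$. We do not determine the optimal rate for $n\ge8\gamma$, or the optimal range of $s$ in Corollary \ref{c:scalar}. Nor do we characterize the individual smooth functions which are curvatures.
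\end{remark}

We now describe the proofs. A solution exists whenever some conformal magnification of $K$ is close in $L^1$ to a constant plus a small multiple of a fixed quadratic harmonic. This is a version for rough data of the finite dimensional reduction of Chang and Yang \cite{CY91}, see also \cite{Li1,AGP,JLX2}.

The main point is that such a profile occurs with probability one. For $s>1$ it can only occur close to critical points of $K$, whose location depends on all scales, so we cannot use independent trials at fixed places. Instead we take a function without the profile and insert the profile near its maximum. This can be done at a positive fraction of all scales, at bounded Cameron--Martin cost, and the insertion can be recovered from the result up to bounded ambiguity. It follows that the set of such functions is null. A second counting argument of this kind, in which the maximum and the minimum are sharpened, settles the case $s=2$.

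Counting local modifications is a familiar device in percolation theory, see for example \cite{DST}. The proof of Theorem \ref{t:poly} adapts the barrier and concentration method of Nazarov and Sodin \cite{NS}.

Section 2 fixes the setting, and Section 3 contains the local existence criterion. In Section 4 we show that the criterion is met almost surely. Theorems \ref{t:main}, \ref{t:manifold} and \ref{t:poly} are proved in Sections 5, 6 and 7. Three estimates are postponed to Appendices A--C.

\section{Analytic and probabilistic setting}

\subsection{The equation.}
Let $\sigma$ be the normalized volume of $\Sn$, and write $\|\cdot\|_a$ for the norm of $L^a(\sigma)$. Put $\kappa=\frac n2-\gamma$ and
$$
A=\frac{\Gamma(1+\kappa)}{\Gamma(n-\kappa)}P_\gamma,\qquad
F(v)=\begin{cases}(1+\kappa v)^{p},\quad p=\frac{n-\kappa}{\kappa},&\kappa>0,\\ e^{nv},&\kappa=0.\end{cases}
$$
Set $u=1+\kappa v$ if $\kappa>0$, and $u=v$ if $\kappa=0$. Then
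\begin{equation}\label{e:v}
Av+1=(1+k)F(v)
\end{equation}
is equation \eqref{e:main} with $K$ a positive multiple of $1+k$. Recall that the solutions for $K$ and for $cK\circ\phi$ correspond to each other when $c>0$ and $\phi$ is a M\"obius map.

The eigenvalues of $A$ increase strictly with the degree $\ell$, and the eigenvalue for $\ell=1$ is $n-\kappa=F'(0)$. So the kernel of $A-F'(0)$ is spanned by $x_1,\dots,x_{n+1}$. Let $\mathcal R$ be the inverse of $A-F'(0)$ on the orthogonal complement of the kernel, extended by zero. Fix
$$
r>\max\Big\{2,\frac n{2\gamma}\Big\}.
$$
Since $\mathcal R$ is a pseudodifferential operator of order $-2\gamma$, it is bounded on $L^1$ and compact from $L^r$ to $C(\Sn)$.

Identity \eqref{e:KW} is valid for our notion of solution. Indeed, if $K\in C^1$ and $u\in H^a\cap C(\Sn)$ with $0\le a\le1$, the right side of \eqref{e:main} lies in $H^a$. By iteration, $u\in H^{1+2\gamma}$. This justifies the usual proof, in which one tests the equation with $Vu+\frac\kappa n(\operatorname{div}V)u$, or with $Vu+\frac1n\operatorname{div}V$ if $\kappa=0$.

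\subsection{Magnification.}
Let $\pi$ be the stereographic projection of $\Sn$ from the south pole. For $q\in M$ and small $t>0$ we define a map $\Theta_{q,t}:\Sn\to M$.

In Theorems \ref{t:main} and \ref{t:poly}, it is the M\"obius map $\pi^{-1}(t\pi(\cdot))$, followed by a rotation taking the north pole to $q$.

In Theorem \ref{t:manifold}, we fix a small $\iota>0$ below the convexity radius, identify $T_qM$ isometrically with $\R^n$, and put $\Theta_{q,t}=\exp_q(t\pi(\cdot))$ on $\{t|\pi|<\iota\}$. On the remaining cap, $\Theta_{q,t}$ is any measurable isomorphism onto $M\setminus B(q,\iota)$, modulo null sets, which takes $\sigma$ to a constant multiple of the volume.

In both cases,
\begin{equation}\label{e:omega}
(\Theta_{q,t})_*\sigma=\omega_{q,t}^n\,dvol_g,\qquad \omega_{q,t}\asymp\frac t{t^2+d(q,\cdot)^2}.
\end{equation}
We write $\|f\|_{q,t}=\|f\circ\Theta_{q,t}\|_1$. If $h\in C^\infty(\Sn)$ vanishes near the south pole and $t$ is small, then $h_{q,t}=h\circ\Theta_{q,t}^{-1}$ is smooth, is supported in $B(q,Ct)$, and satisfies
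\begin{equation}\label{e:bump}
\|h_{q,t}\|_{H^m}\le C(h,m)\,t^{\frac n2-m},\qquad m\ge0.
\end{equation}
Throughout, $t_j=2^{-j}$ and $\cQ_j$ is a maximal $t_j$-separated subset of $M$.

\subsection{Gaussian fields.}
We use the following standard facts, for which we refer to \cite{Bo,LT}. Since $K_0\in\cH$, the laws of $K$ and $X$ have the same null sets. \emph{We therefore assume $K_0=0$}, and write $\PP$ for the law of $K$.

Almost surely $K\in C^a$ for all $a<s$. For an integer $m<s$, every nonempty open subset of $C^m$ has positive probability. Each $f\in\cH$ defines a centered Gaussian variable $W(f)$, which is a measurable function of $K$, is linear in $f$, and has variance $\|f\|_\cH^2$. A continuous linear functional of $K$ is such a variable, and its standard deviation is its norm in $\cH^*$. For a Borel set $\cA$ we have the Cameron--Martin formula
\begin{equation}\label{e:CM}
\PP(\cA+f)=\EE\Big[\mathbf 1_{\cA}\,e^{-W(f)-\frac12\|f\|_\cH^2}\Big].
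\end{equation}

\begin{lemma}\label{l:orth}
Let $m\in\R$ and $a>0$. If $\|f_j\|_{H^{m\pm a}}\le C2^{\pm aj}$ for all $j$, then $\|\sum c_jf_j\|_{H^m}^2\le C'\sum c_j^2$.
\end{lemma}
\begin{proof}
For $i\le j$ we have $|\langle f_i,f_j\rangle_{H^m}|\le\|f_i\|_{H^{m+a}}\|f_j\|_{H^{m-a}}\le C^22^{-a(j-i)}$. Now expand the square.
\end{proof}

\section{Expansion near a bubble and a local existence criterion}

Let $Y=\operatorname{diag}(1,\dots,1,-n)$ and $h_0(x)=x\cdot Yx$. For $z\in\R^{n+1}$ with $|z|\le\frac12$, consider the M\"obius map
$$
\phi_z(x)=z+\frac{(1-|z|^2)(x+z)}{|x+z|^2}=x+2z-2(x\cdot z)x+O(|z|^2).
$$
Since $h_0$ is even and $Y$ has trace zero,
\begin{equation}\label{e:moment}
\begin{split}
\int x\,h_0(\phi_z(x))\,d\sigma&=4\int x\,\big[x\cdot Yz-(x\cdot z)h_0(x)\big]\,d\sigma+O(|z|^2)\\
&=\frac4{n+3}Yz+O(|z|^2).
\end{split}
\end{equation}
Equation \eqref{e:v} reads $(A-F'(0))v=\cN(k,v)$, where
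$$
\cN(k,v)=kF(v)+F(v)-1-F'(0)v .
$$
For $|v|\le\frac1n$ we have
\begin{equation}\label{e:N}
|\cN(k,v)-k|\le C(|k|+|v|)|v|.
\end{equation}
For $\eps,\delta>0$ set
$$
\cK(\eps,\delta)=\big\{k\in L^r:\ \|k\|_r\le\delta,\ \|k-\eps h_0\|_1\le\delta\eps\big\},
$$
$$
\Phi_k(v,z)=\Big(\mathcal R\,\cN(k\circ\phi_z,v),\ \ z-\frac{n+3}{4\eps}\,Y^{-1}\!\int x\,\cN(k\circ\phi_z,v)\,d\sigma\Big).
$$

\begin{lemma}\label{l:fixed}
There are $C_1,z_0,\delta_0>0$, depending only on $n,\gamma,r$, with the following property. Let $\eps>0$, $0<\delta\le\delta_0$, and
$$
\mathcal C=\{v\in C(\Sn):\|v\|_\infty\le C_1\delta,\ \|v\|_1\le C_1\eps\}\times\{|z|\le z_0\}.
$$
Then $(k,v,z)\mapsto\Phi_k(v,z)$ maps $\cK(\eps,\delta)\times\mathcal C$ continuously into a compact subset of $\mathcal C$. If $(v,z)$ is a fixed point of $\Phi_k$, then $|v|\le\frac1n$ and $v$ solves \eqref{e:v} with $k\circ\phi_z$ in place of $k$.
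\end{lemma}
\begin{proof}
We require $C_1\ge1$, $C_1^2\delta_0\le\frac1n$ and $z_0\le\frac12$. The constants $C$ below do not depend on $C_1$. Let $k_z=k\circ\phi_z$ and $\cN=\cN(k_z,v)$. The Jacobian of $\phi_z$ is bounded above and below, so
$$
\|k_z\|_r\le C\delta,\qquad\|k_z\|_1\le C\eps,\qquad\|k_z-\eps h_0\circ\phi_z\|_1\le C\delta\eps.
$$
By \eqref{e:N},
$$
\|\cN-k_z\|_r\le CC_1^2\delta^2,\qquad\|\cN-k_z\|_1\le CC_1^2\delta\eps .
$$
Hence $\|\mathcal R\cN\|_\infty\le C\delta$ and $\|\mathcal R\cN\|_1\le C\eps$. We fix $C_1$ larger than this $C$.

By \eqref{e:moment}, the second component of $\Phi_k$ has norm at most $C|z|^2+CC_1^2\delta$. This is at most $z_0$ if we choose first $z_0$ and then $\delta_0$ small. So $\Phi_k$ preserves $\mathcal C$.

The map $(k,z)\mapsto k_z$ is continuous into $L^r$, and $\mathcal R:L^r\to C(\Sn)$ is compact. This gives continuity and compactness. At a fixed point, $\int x\,\cN\,d\sigma=0$ and $v=\mathcal R\cN$, so $(A-F'(0))v=\cN$.
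\end{proof}

Schauder's theorem and conformal covariance now give the following criterion.

\begin{lemma}\label{l:criterion}
Let $K\in C(\Sn)$, and suppose that $c^{-1}K\circ\Theta_{q,t}-1\in\cK(\eps,\delta_0)$ for some $q$ and some $c,t,\eps>0$. Then \eqref{e:main} has a solution whose metric is a constant multiple of $e^{2w}\omega_{q,t}^2g_0$, where $|w|\le C(n)$.
\end{lemma}

\section{The random function near its maximum}

In this section $K$ satisfies $({\bf G}_s)$ on $M$, with $s<2$. Fix $\delta>0$, and fix $h\in C^\infty(\Sn)$ vanishing near the south pole with $\|h-h_0\|_1\le\delta/3$. For large $j$ and $q\in\cQ_j$, put
$$
\psi_{q,j}=t_j^s\,h_{q,t_j}.
$$
By \eqref{e:bump}, these functions are bounded in $\cH$. With $\iota>0$ small and fixed, define
$$
D_f(y,t)=\int_{\xi\in T_yM,\ |\xi|<\iota}\big(f(y)-f(\exp_y\xi)\big)\frac{t^n}{(t^2+|\xi|^2)^n}\,d\xi.
$$
This quantity is linear in $f$. At a maximum point $y$ of $K$ it is nonnegative and controls the mean oscillation:
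\begin{equation}\label{e:osc}
\|K-K(y)\|_{q,t}\le CD_K(y,t)+C\|K\|_\infty t^n\qquad\text{if }d(q,y)\le t.
\end{equation}
This follows from \eqref{e:omega}, since $|K-K(y)|=K(y)-K$.

\begin{lemma}\label{l:scales}
There is a nonrandom constant $C_2$ such that almost surely, for all large $J$, all $y\in M$ and all $q_j\in\cQ_j$ with $d(q_j,y)\le t_j$,
$$
\sum_{j=J+1}^{2J}t_j^{-s}D_K(y,t_j)\le C_2J,\qquad\sum_{j=J+1}^{2J}|W(\psi_{q_j,j})|\le C_2J.
$$
\end{lemma}
The proof is in Appendix A. The next lemma is the main step.

\begin{lemma}\label{l:key}
There is $\Lambda>0$ such that almost surely there are $q_i\in M$, $\tau_i\to0$ and $c_i\in\R$ with $K(q_i)\to\max K$ and
\begin{equation}\label{e:profile}
\|K\circ\Theta_{q_i,\tau_i}-c_i-\Lambda\tau_i^sh_0\|_1\le\delta\Lambda\tau_i^s.
\end{equation}
\end{lemma}
\begin{proof}
Let $C_3=4CC_2+1$, with $C$ as in \eqref{e:osc}, and let $\Lambda=3C_3/\delta$. We say that $K$ \emph{has a profile at} $(q,j)$, where $q\in\cQ_j$, if \eqref{e:profile} holds at the point $q$ and scale $t_j$ for some $c$.

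Fix rational numbers $a<b$ and an integer $j_0$. Let $\cB$ be the set of $K$ with $\max K>b$ which have no profile at any $(q,j)$ with $j\ge j_0$ and $K(q)\ge a$. There are countably many such sets, so it suffices to prove $\PP(\cB)=0$.

For $J<j\le2J$ and $q\in\cQ_j$, let
$$
\cA_{q,j}=\Big\{K\in\cB:\ K(q)>b,\ \ \min_c\|K-c\|_{q,t_j}\le C_3t_j^s,\ \ |W(\psi_{q,j})|\le4C_2\Big\}.
$$

\emph{Step 1. These sets cover $\cB$ many times.}
Let $K\in\cB$ satisfy the conclusion of Lemma \ref{l:scales}. Let $y$ be a maximum point of $K$, and choose $q_j\in\cQ_j$ with $d(q_j,y)\le t_j$. All terms of the two sums in that lemma are nonnegative. Hence, for large $J$, both terms are at most $4C_2$ for at least $J/2$ values of $j$. Since $s<n$, \eqref{e:osc} shows that $K\in\cA_{q_j,j}$ for these $j$, when $J$ is large. By Fatou's lemma,
\begin{equation}\label{e:many}
\liminf_{J\to\infty}\frac1J\sum_{j=J+1}^{2J}\sum_{q\in\cQ_j}\PP(\cA_{q,j})\ge\frac12\PP(\cB).
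\end{equation}

\emph{Step 2. The translates $\cA_{q,j}+\Lambda\psi_{q,j}$ have bounded overlap.}
Suppose that
$$
K+\Lambda\psi_{q,j}=K'+\Lambda\psi_{q',j'},\qquad K\in\cA_{q,j},\quad K'\in\cA_{q',j'},\quad j\le j'.
$$
Then $K'(q)\ge b-C\Lambda t_j^s\ge a$ if $J$ is large. As $K'\in\cB$, it has no profile at $(q,j)$. On the other hand, for a suitable $c$,
$$
\|K'\circ\Theta_{q,t_j}-c-\Lambda t_j^sh_0\|_1\le C_3t_j^s+\Lambda t_j^s\|h-h_0\|_1+\Lambda\|\psi_{q',j'}\|_{q,t_j}.
$$
Each of the first two terms on the right is at most $\delta\Lambda t_j^s/3$. Using \eqref{e:omega} for the third, we get
$$
\frac\delta3\,t_j^s<\|\psi_{q',j'}\|_{q,t_j}\le Ct_{j'}^s\Big(1+\frac{d(q,q')}{t_j}\Big)^{-2n}.
$$
Therefore $j'-j\le C$ and $d(q,q')\le Ct_j$. Given $(q,j)$, this leaves a bounded number of pairs $(q',j')$. Among all translates containing a given function, take one with the least $j$. We conclude that no function lies in more than $C_4$ translates, with $C_4$ independent of $J$.

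\emph{Step 3.}
By \eqref{e:CM} and the last condition defining $\cA_{q,j}$,
$$
\PP(\cA_{q,j}+\Lambda\psi_{q,j})\ge e^{-4C_2\Lambda-C\Lambda^2}\,\PP(\cA_{q,j}).
$$
By Step 2, the left sides add up to at most $C_4$. So the double sum in \eqref{e:many} is bounded independently of $J$, and $\PP(\cB)=0$.
\end{proof}

Suppose that $\max K>0$ and that \eqref{e:profile} holds. Then $\|K-c_i\|_{q_i,\tau_i}\to0$. Also $\|K-K(q_i)\|_{q_i,\tau_i}\to0$, because $K$ is uniformly continuous. Hence $c_i\to\max K$. Put
$$
k_i=c_i^{-1}K\circ\Theta_{q_i,\tau_i}-1,\qquad\eps_i=\Lambda\tau_i^s/c_i.
$$
The $k_i$ are uniformly bounded and tend to zero in $L^1$, hence in every $L^r$ with $r<\infty$. So for any such $r$ and all large $i$,
\begin{equation}\label{e:ki}
k_i\in\cK(\eps_i,\delta),\qquad\eps_i\asymp\tau_i^s,\qquad\|k_i\|_\infty\le C(K).
\end{equation}
We apply this with $\delta=1,\frac12,\frac13,\dots$. Thus, almost surely on $\{\max K>0\}$, sequences satisfying \eqref{e:ki} exist for every $\delta>0$ and every $r$.

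\section{Proof of Theorem \ref{t:main}.}

\subsection{The case $s<2$.}
The almost sure event just described does not depend on $\gamma$. Given $\gamma$, we use \eqref{e:ki} with $\delta=\delta_0$. Lemma \ref{l:criterion} gives a solution for each large $i$. By \eqref{e:omega}, the ratio of the maximum to the minimum of its conformal factor tends to infinity. So infinitely many of these solutions are distinct.

\subsection{The case $s>2$.}
Let $e$ be the north pole. For $y=(y_+,y_-)$ near $(e,-e)$, choose a M\"obius map which takes $\pm e$ to $y_\pm$, depends smoothly on $y$, and is the identity for $y=(e,-e)$. Let $V_y$ be the image of the conformal field $\nabla x_{n+1}$ under this map. In normal coordinates at $y_\pm$,
\begin{equation}\label{e:V}
V_y(\xi)=\mp\xi+O(|\xi|^2).
\end{equation}
Let $\mathcal O=\{K:\|K-2-x_{n+1}\|_{C^1}<\eta\}$. For $K\in\mathcal O$, let $y_+$ be a maximum point and $y_-$ a minimum point of $K$, chosen as Borel functions of $K$. Given $\varrho_0>0$, we can take $\eta$ so small that for all $K\in\mathcal O$,
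\begin{equation}\label{e:outside}
K>0,\qquad V_yK>0\ \text{ outside }B(y_+,\varrho_0)\cup B(y_-,\varrho_0).
\end{equation}

If $\varrho_0$ is small and $K$ is close to $2+x_{n+1}$ in $C^2$, then the Hessian of $K$ is close to $\mp g_0$ on $B(y_\pm,\varrho_0)$. By \eqref{e:V}, $V_yK>0$ except at $y_\pm$, and \eqref{e:KW} excludes solutions. For $s>2$ this open subset of $C^2$ has positive probability.

\subsection{The case $s=2$.}
Write $\varrho$ for the distance from $y_+$ or from $y_-$, as appropriate. By \eqref{e:V}, we can fix a large $j_1$ such that $\mp V_y\varrho\ge\varrho/2$ on $B(y_\pm,2^{-j_1})$. Put $\varrho_0=2^{-j_1-1}$, and fix $\eta$ so that \eqref{e:outside} holds.

Let $\chi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, with $\chi(\lambda)=1-\lambda^2$ for $\lambda\le\frac12$ and $\chi(\lambda)=0$ for $\lambda\ge1$. For $q\in\Sn$ and integers $\nu$ with $2^\nu\ge j_1$, define
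$$
b_q^\nu=\sum_{j=j_1}^{2^\nu}j^{-3/4}\,4^{-j}\chi\big(2^jd(q,\cdot)\big),\qquad b_q=\lim_{\nu\to\infty}b_q^\nu .
$$
The limit exists in $C^1$, uniformly in $q$, and $0\le b_q\le1$. The function $4^{-j}\chi(2^jd(q,\cdot))$ has norm at most $C2^{\pm j}$ in $H^{2+n/2\pm1}$. By Lemma \ref{l:orth}, the $b_q^\nu$ are bounded in $\cH$. They are radially nonincreasing, and strictly decreasing up to distance $\varrho_0$. At distance $\varrho\le\varrho_0$ from $q$,
\begin{equation}\label{e:gain}
-\partial_\varrho b_q\ge2\varrho\sum_{j_1\le j\le\log_2(1/(2\varrho))}j^{-3/4}\ge c\varrho\,|\log\varrho|^{1/4}.
\end{equation}

Put $m_\nu=2^{\nu+1}$. The following lemma is proved in Appendix B.

\begin{lemma}\label{l:critical}
Let $s=2$. Almost surely, every critical point $y$ of $K$ has the following properties.
\begin{enumerate}
\item As $\varrho=d(x,y)\to0$,
$$
2(K(x)-K(y))-\varrho\,\partial_\varrho K(x)=O(\varrho^2\log|\log\varrho|).
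$$
\item If $q_\nu\in\cQ_{m_\nu}$ and $d(q_\nu,y)\le2^{-m_\nu}$, then $\sup_\nu|W(b^\nu_{q_\nu})|<\infty$.
\end{enumerate}
\end{lemma}

For $K\in\mathcal O$, let $q_\nu^\pm$ be a point of $\cQ_{m_\nu}$ nearest to $y_\pm$, and put $f_\nu=1+b^\nu_{q_\nu^+}-b^\nu_{q_\nu^-}$. Since $K(y_-)\le K\le K(y_+)$, part (1) of the lemma bounds $\varrho\,\partial_\varrho K$ from above near $y_+$ and from below near $y_-$. Using \eqref{e:V} and part (2), we see that for almost every $K\in\mathcal O$ there is a finite $L>0$ such that
\begin{equation}\label{e:L}
V_yK\ge-L\varrho^2|\log\varrho|^{1/4}\ \text{ on }B(y_\pm,\varrho_0),\qquad\sup_\nu|W(f_\nu)|\le L.
\end{equation}
By Lusin's theorem, there are a number $L$ and a set $\cA\subset\mathcal O$, compact in $C^1$ and of positive probability, on which \eqref{e:L} holds and $y_\pm$ are continuous. For $K\in\cA$ set
$$
S(K)=K+\Lambda(1+b_{y_+}-b_{y_-}),\qquad S_\nu(K)=K+\Lambda f_\nu .
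$$
We have $V_y(b_{y_+}-b_{y_-})\ge0$ everywhere. By \eqref{e:gain}, this function is at least $c\varrho^2|\log\varrho|^{1/4}$ on $B(y_\pm,\varrho_0)$. We fix $\Lambda>L/c$. By \eqref{e:outside} and \eqref{e:L}, $S(K)$ is positive and $V_yS(K)>0$ except at $y_\pm$. So no element of the compact set $S(\cA)$ is a curvature, for any $\gamma$. It remains to show that $\PP(S(\cA))>0$.

Fix a large $\nu$, and split $\cA$ into sets $\cA_q$ according to the value of $q=(q_\nu^+,q_\nu^-)$. On $\cA_q$, the map $S_\nu$ is a translation by a fixed element of $\cH$. By \eqref{e:CM} and \eqref{e:L},
$$
\PP(S_\nu(\cA_q))\ge e^{-\Lambda L-C\Lambda^2}\,\PP(\cA_q).
$$
Let $K\in\cA_q$. If $d(x,q_\nu^+)>2^{-m_\nu}$, then $f_\nu(x)<f_\nu(y_+)$ and $K(x)\le K(y_+)$. So every maximum point of $S_\nu(K)$ lies within $2^{-m_\nu}$ of $q_\nu^+$. Likewise, every minimum point lies within $2^{-m_\nu}$ of $q_\nu^-$. Thus $S_\nu(K)$ determines $q$ up to a number of choices depending only on $n$. Summing over $q$, we get
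$$
\PP(S_\nu(\cA))\ge c_1>0,
$$
with $c_1$ independent of $\nu$.

Finally, $S_\nu\to S$ in $C^1$, uniformly on $\cA$. So every $C^1$ neighborhood of $S(\cA)$ has probability at least $c_1$. Since $S(\cA)$ is compact, $\PP(S(\cA))\ge c_1$. \qed

\section{Proof of Theorem \ref{t:manifold}.}

Here $\kappa>0$ and $\kappa(p+1)=n$. The operator $T=P_\gamma(1)P_\gamma^{-1}$ on $\Sn$ satisfies $T1=1$. Its kernel $T(\xi,\eta)$ with respect to $\sigma$ is a constant multiple of $|\xi-\eta|^{-2\kappa}$. We compare it with the operator $T'$ whose kernel is
$$
T'(\xi,\eta)=\frac{c'\,G(x,y)}{\omega_{q,t}(x)^\kappa\,\omega_{q,t}(y)^\kappa},\qquad x=\Theta_{q,t}(\xi),\quad y=\Theta_{q,t}(\eta).
$$

\begin{lemma}\label{l:kernel}
Let $r'=r/(r-1)$. For a suitable constant $c'>0$, uniformly in $q$ and small $t$,
$$
T'(\xi,\eta)\ge c>0,\qquad\sup_\xi\|T'(\xi,\cdot)\|_{r'}\le C,\qquad\iint|T'-T|\,d\sigma\,d\sigma\le Ct^\theta.
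$$
\end{lemma}
The proof is in Appendix C. The second bound also holds for $T$. Hence $T'-T$ is uniformly bounded from $L^r$ to $L^\infty$. It is also compact on $L^r$, being a Hille--Tamarkin operator.

Fix a small $\delta\le\delta_0$ and a number $\theta'\in(s,\theta)$. Take a sequence satisfying \eqref{e:ki} with $\delta/2$ in place of $\delta$. Write $q,t,k,\eps$ for $q_i,\tau_i,k_i,\eps_i$, with $i$ large. For $(v,z)$ in the set $\mathcal C$ of Lemma \ref{l:fixed}, put
$$
U=|\det d\phi_z^{-1}|^{\kappa/n}\,(1+\kappa v)\circ\phi_z^{-1}.
$$
Then $C^{-1}\le U\le C$, with $C=C(n,\gamma)$. We add one more unknown $w$, in the closed convex set
$$
\mathcal E=\{w\in L^r:\ \|w\|_\infty\le C_5,\ \|w\|_1\le t^{\theta'}\},
$$
where $C_5$ is chosen below. Define
$$
\tilde k=(1+k)\Big(1+\frac wU\Big)_+^p-1,\qquad\zeta=(1+\tilde k)U^p=(1+k)(U+w)_+^p.
$$
We have $|\tilde k-k|\le C(K,C_5)|w|$. Moreover $t^{\theta'}=o(\eps)$, and $\|w\|_r\to0$ uniformly on $\mathcal E$ as $t\to0$. So $\tilde k\in\cK(\eps,\delta)$ for large $i$. In particular $\|\zeta\|_r\le C$, and hence $\|(T'-T)\zeta\|_\infty\le C$, with $C$ independent of $C_5$. We take $C_5$ to be this last constant. For large $i$ we also have
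$$
\|(T'-T)\zeta\|_1\le Ct^\theta\|\zeta\|_\infty\le t^{\theta'}.
$$
Therefore
$$
(v,z,w)\mapsto\big(\Phi_{\tilde k}(v,z),\,(T'-T)\zeta\big)
$$
is a continuous map of $\mathcal C\times\mathcal E$ into a compact subset of itself. By Schauder's theorem it has a fixed point.

At a fixed point, Lemma \ref{l:fixed} and conformal covariance give $U=T\zeta$. Hence
$$
U+w=T'\zeta=T'(U^p)+T'(\tilde kU^p)\ge c-C\delta\ge\frac c2,
$$
provided $\delta$ was chosen small. So $U+w$ is bounded above and below, and solves $U+w=T'((1+k)(U+w)^p)$.

Since $\kappa(p+1)=n$, a change of variables shows that
$$
u_i=(c'/c_i)^{\frac1{p-1}}\,\omega_{q,t}^\kappa\,(U+w)\circ\Theta_{q,t}^{-1}
$$
solves \eqref{e:integral} almost everywhere. It is bounded, so the equation provides a continuous representative, which is positive. Finally $\max u_i\asymp\tau_i^{-\kappa}\to\infty$, so there are infinitely many solutions. \qed

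\section{Proof of Theorem \ref{t:poly}.}

Let $d_N=\dim\mathcal P_N\asymp N^n$. The number of solutions is unchanged when $K$ is multiplied by a positive constant. So we may take $K=d_N^{-1/2}\sum\xi_ie_i$, where $(e_i)$ is an orthonormal basis of $\mathcal P_N$ in $L^2(\sigma)$. Each $K(x)$ is then a standard normal variable, and \eqref{e:CM} holds with $\|f\|_\cH=d_N^{1/2}\|f\|_2$.

If $\beta=n$, we choose $r$ with $\max\{2,\frac n{2\gamma}\}<r<4$. If $\beta<n$, we take $r=4n/\beta$. Both choices are admissible because $\beta<8\gamma$.

\emph{Step 1. One solution.}
Fix $\eps\in(0,1]$ with $\eps\|h_0\|_r\le\delta_0/2$, and put $\eta=\delta_0\eps/6$. Then
\begin{equation}\label{e:ball}
\|k-\eps h_0\|_r\le3\eta\quad\text{implies}\quad k\in\cK(\eps,\delta_0).
\end{equation}
Choose $h\in C^\infty(\Sn)$, vanishing near the south pole, with $\|h-1-\eps h_0\|_r\le\eta/2$. Let $t=R/N$, and let $f_q$ be the orthogonal projection of $h_{q,t}$ onto $\mathcal P_N$. By the Cauchy--Schwarz inequality and \eqref{e:bump},
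$$
\|h_{q,t}-f_q\|_\infty\le CN^{-n/2}\|h_{q,t}\|_{H^n}\le CR^{-n/2},\qquad\|f_q\|_\cH\le CR^{n/2}.
$$
Fix $R$ so that the first bound is at most $\eta/2$.

Write $|f|_q=\|f\circ\Theta_{q,t}\|_r$. Since $\EE|K|_q^r$ depends only on $r$, there is $L=L(r)$ with $\PP(|K|_q\le L)\ge\frac12$. Put $\Lambda=L/\eta$. Call $q$ \emph{good} if $|K-\Lambda f_q|_q\le L$, and \emph{fair} if $|K-\Lambda f_q|_q\le2L$. By \eqref{e:ball} and Lemma \ref{l:criterion} with $c=\Lambda$, each fair point gives a solution. By \eqref{e:CM} and the symmetry of the set $\{|K|_q\le L\}$,
$$
\PP(q\text{ is good})\ge\tfrac12e^{-\Lambda^2\|f_q\|_\cH^2/2}\ge p_0>0,
$$
with $p_0$ independent of $q$ and $N$.

\emph{Step 2. Many solutions.}
Let $\cQ$ be a maximal $R't$-separated set, and let $m\asymp N^n$ be its cardinality. We fix $R'$ large. Then the solutions given by distinct fair points $q,q'\in\cQ$ are distinct. Indeed, by Lemma \ref{l:criterion} and \eqref{e:omega}, the conformal factor of the first is larger at $q$ than at $q'$, and the reverse holds for the second.

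Let $\cA$ be the event that at least $p_0m/2$ points of $\cQ$ are good. The expected number of good points is at least $p_0m$, so $\PP(\cA)\ge p_0/2$. Let $\cB$ be the event that fewer than $p_0m/4$ points are fair. We claim that
\begin{equation}\label{e:sampling}
\sum_{q\in\cQ}|f|_q^2\le CN^{n-\beta}\|f\|_\cH^2,\qquad f\in\mathcal P_N.
\end{equation}
Let $\{x_l\}$ be a maximal $1/N$-separated set, and let $s_l$ be the supremum of $|f|$ on $B(x_l,1/N)$. The rescaled Sobolev inequality on these balls gives
$$
\sum_ls_l^2\le CN^n\sum_{i=0}^nN^{-2i}\|\nabla^if\|_2^2\le C\|f\|_\cH^2.
$$
By \eqref{e:omega} and $r\ge2$,
$$
|f|_q^2\le C\Big(\sum_ls_l^r\,(1+Nd(q,x_l))^{-2n}\Big)^{2/r}\le C\sum_ls_l^2\,(1+Nd(q,x_l))^{-4n/r}.
$$
By the choice of $r$, the sum of $(1+Nd(q,x_l))^{-4n/r}$ over $q\in\cQ$ is at most $CN^{n-\beta}$. This proves \eqref{e:sampling}.

If $K\in\cA$ and $K'\in\cB$, then $|K-K'|_q>L$ for at least $p_0m/4$ points $q$. By \eqref{e:sampling}, $\operatorname{dist}_\cH(\cA,\cB)^2\ge cN^\beta$. The Gaussian concentration inequality
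$$
\PP(\cA)\,\PP(\cB)\le e^{-\operatorname{dist}_\cH(\cA,\cB)^2/4},
$$
see \cite{Le}, now gives $\PP(\cB)\le e^{-cN^\beta}$ for large $N$. Outside $\cB$ there are at least $p_0m/4$ solutions.

\emph{Step 3. The lower bound.}
Take a set $Z$ of at most $CN^n$ points such that every point of $\Sn$ is within $1/(2N)$ of $Z$. Bernstein's inequality on great circles gives $\|K\|_\infty\le2\max_Z|K|$. By \v Sid\'ak's inequality \cite{Bo},
$$
\PP(\|K\|_\infty\le2)\ge\prod_{x\in Z}\PP(|K(x)|\le1)\ge e^{-CN^n}.
$$
We translate this symmetric set by the constant $-3$, whose squared norm in $\cH$ is $9d_N$. By \eqref{e:CM}, $K$ is everywhere negative with probability at least $e^{-CN^n}$. For such $K$ there is no solution. \qed

\appendix

\section{Proof of Lemma \ref{l:scales}.}

Choose $a>0$ such that $s\pm a\in(0,2)\setminus\{1\}$.

We begin with the second sum. By \eqref{e:bump}, $\|\psi_{q,j}\|_{H^{s+n/2\pm a}}\le C2^{\pm aj}$. By Lemma \ref{l:orth}, each signed sum $\sum_j\pm W(\psi_{q_j,j})$ is a centered Gaussian variable of variance at most $CJ$. It exceeds $C_2J$ with probability at most $e^{-cC_2^2J}$. There are at most $C2^{nJ}$ choices of $q_{J+1}$, a bounded number of choices of $q_{j+1}$ given $q_j$, and $2^J$ choices of signs. If $C_2$ is large, the union bound is summable in $J$, and the Borel--Cantelli lemma applies.

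For the first sum, we symmetrize the integral defining $D_f$ under $\xi\to-\xi$. We also use the embedding $H^{s'+n/2}\subset C^{s'}$ for $s'=s\pm a$. Since $s'<2\le n$, this gives
$$
|D_f(y,t)|\le C\|f\|_{C^{s'}}\int_{\R^n}\frac{|\xi|^{s'}t^n}{(t^2+|\xi|^2)^n}\,d\xi\le Ct^{s'}\|f\|_{H^{s'+n/2}}.
$$
So the functional $f\mapsto t_j^{-s}D_f(y,t_j)$ has norm at most $C2^{\pm aj}$ in $H^{-s-n/2\pm a}$. By Lemma \ref{l:orth}, for fixed $y$ the first sum is a centered Gaussian variable of variance at most $CJ$.

Fix $0<\alpha<\min\{s,1\}$ and an integer $l>2s/\alpha$. The set $\cQ_{lJ}$ has at most $C2^{nlJ}$ points. As above, if $C_2$ is large, then almost surely the first sum is at most $C_2J/2$ for all large $J$ and all $y\in\cQ_{lJ}$.

For nearby points $y,y'$, we identify the tangent spaces by parallel transport and obtain
$$
|D_K(y,t)-D_K(y',t)|\le C\|K\|_{C^\alpha}d(y,y')^\alpha.
$$
Passing from a point of $M$ to the nearest point of $\cQ_{lJ}$ therefore changes the sum by at most $C\|K\|_{C^\alpha}2^{(2s-l\alpha)J}$. This tends to zero. \qed

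\section{Proof of Lemma \ref{l:critical}.}

We regard $\nabla K$ as a function with values in $\R^{n+1}$. Let $\varrho=d(x,y)\le\frac12$. By the addition formula for spherical harmonics, the squared norm of the functional $f\mapsto f(x)-f(y)$ on $H^{1+n/2}$ is at most
$$
C\sum_{\ell\ge1}\ell^{-3}\min\{1,\ell^2\varrho^2\}\le C\varrho^2|\log\varrho|.
$$
So $\EE|\nabla K(x)-\nabla K(y)|^2\le C\varrho^2|\log\varrho|$. Dudley's bound for the modulus of continuity \cite{LT} gives, almost surely,
\begin{equation}\label{e:modulus}
|\nabla K(x)-\nabla K(y)|\le C(K)\,\varrho|\log\varrho|.
\end{equation}

The next lemma reflects the fact that, for $s=2$, few points of $\cQ_m$ are close to the critical set.

\begin{lemma}\label{l:typical}
For each $m\ge2$ and $q\in\cQ_m$, let $\mathcal F_{m,q}$ be a nonrandom set of at most $m^C$ elements of $\cH$. Almost surely, for all large $m$ and all $q\in\cQ_m$ within $2^{-m}$ of a critical point of $K$,
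$$
|W(f)|\le\|f\|_\cH\log m\qquad\text{for all }f\in\mathcal F_{m,q}.
$$
\end{lemma}
\begin{proof}
We may assume $\|f\|_\cH=1$. By \eqref{e:modulus}, for large $m$ such a point $q$ satisfies $|\nabla K(q)|\le m^22^{-m}$. The Gaussian vector $\nabla K(q)\in T_q\Sn$ has covariance bounded below uniformly in $q$, because $\cH$ contains the linear functions. So for fixed $q$ this inequality has probability at most $C(m^22^{-m})^n$. Conditionally on such a value of $\nabla K(q)$, the variable $W(f)$ is Gaussian, with variance at most $1$ and mean bounded by a constant. Since
$$
\sum_m2^{nm}\,m^C\,(m^22^{-m})^n\,e^{-(\log m-C)^2/2}<\infty,
$$
the Borel--Cantelli lemma applies.
\end{proof}

\emph{Proof of (1).}
For nearby $x,y$, let $c:[0,1]\to\Sn$ be the shortest geodesic from $y$ to $x$, and put
$$
E_f(x,y)=2(f(x)-f(y))-(f\circ c)'(0)-(f\circ c)'(1).
$$
If $y$ is a critical point of $K$, then $E_K(x,y)$ is the quantity in (1). The expression $E_f$ vanishes when $f\circ c$ is a quadratic polynomial. By Taylor's formula,
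$$
|E_f(x,y)|\le C\,d(x,y)^{a}\|f\|_{C^a},\qquad a=\tfrac32,\ \tfrac52.
$$
By Sobolev embedding and interpolation, $f\mapsto E_f(x,y)$ has norm at most $C\,d(x,y)^2$ in $\cH^*$.

Let $y$ be a critical point and let $\varrho=d(x,y)$ be small. Choose a large $m$ with $m^32^{-m}\le\varrho\le2m^32^{-m}$. Choose $q,q'\in\cQ_m$ within $2^{-m}$ of $y$ and $x$ respectively. Then $d(q,q')\le3m^32^{-m}$, so there are at most $Cm^{3n}$ choices of $q'$ for each $q$. Lemma \ref{l:typical} gives
$$
|E_K(q',q)|\le C\varrho^2\log m.
$$
By \eqref{e:modulus}, $|\nabla K|\le C(K)m\varrho$ on $B(y,4\varrho)$, and $\nabla K$ varies by at most $C(K)m2^{-m}$ over distances up to $2^{-m}$. Therefore, for large $m$,
$$
|E_K(x,y)-E_K(q',q)|\le C(K)\,\varrho\,m2^{-m}\le\varrho^2 .
$$
Since $m\asymp|\log\varrho|$, this proves (1).

\emph{Proof of (2).}
Let $q'\in\cQ_{m_{\nu+1}}$ and $q\in\cQ_{m_\nu}$, with $d(q,q')\le2\cdot2^{-m_\nu}$. By Lemma \ref{l:orth},
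$$
\|b^{\nu+1}_{q'}-b^\nu_{q'}\|_\cH\le C\Big(\sum_{j>2^\nu}j^{-3/2}\Big)^{1/2}\le C2^{-\nu/4}.
$$
The functions $b^\nu_q$ and $b^\nu_{q'}$ differ by a rotation through the angle $d(q,q')$, so
$$
\|b^\nu_{q'}-b^\nu_q\|_\cH\le C\,d(q,q')\,\|b_q^\nu\|_{H^{3+n/2}}\le C2^{-m_\nu}2^{2^\nu}\le C2^{-\nu/4}.
$$
For each $q'$ there is a bounded number of such $q$. By Lemma \ref{l:typical} with $m=m_{\nu+1}$, for all large $\nu$,
$$
|W(b^{\nu+1}_{q_{\nu+1}})-W(b^\nu_{q_\nu})|\le C\nu\,2^{-\nu/4}.
$$
The right side is summable, which proves (2). \qed

\section{Proof of Lemma \ref{l:kernel}.}

Put $a(x)=(t^2+d(q,x)^2)^{1/2}$ and $d\mu=\omega_{q,t}^n\,dvol_g$. Our assumptions give $G\asymp d^{-2\kappa}$. By \eqref{e:omega},
$$
T'(\xi,\eta)\asymp\hat d(x,y)^{-2\kappa},\qquad\hat d(x,y)=\frac{t\,d(x,y)}{a(x)a(y)}.
$$
Since $d(x,y)\le a(x)+a(y)$ and $a\ge t$, we have $\hat d\le2$. This is the first bound.

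Next we show that, for all $x$ and all $\lambda>0$,
\begin{equation}\label{e:growth}
\mu\{y:\hat d(x,y)<\lambda\}\le C\lambda^n.
\end{equation}
Consider first the points of this set with $d(x,y)\le a(x)/2$. For them $a(y)\asymp a(x)$. They lie in a ball of radius $C\lambda a(x)^2/t$, and the density of $\mu$ at these points is at most $C(t/a(x)^2)^n$. So their measure is at most $C\lambda^n$. The remaining points satisfy $\hat d(x,y)>t/(2a(y))$, hence $a(y)>t/(2\lambda)$. By \eqref{e:omega}, their measure is also at most $C\lambda^n$. This proves \eqref{e:growth}. The condition $r>n/(2\gamma)$ means $2\kappa r'<n$, so the second bound follows.

For the third bound, let $x,y\in B(q,\iota)$ and use normal coordinates at $q$. Then
$$
|\xi-\eta|=\frac{2t|x-y|}{a(x)a(y)},\qquad\omega_{q,t}(x)=\frac{c_n\,t}{a(x)^2}\big(1+O(|x|^2)\big),
$$
and $d(x,y)=|x-y|(1+O(|x|^2+|y|^2))$. By \eqref{e:green}, there is a constant $c'$, independent of $q$ and $t$, for which
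$$
|T'(\xi,\eta)-T(\xi,\eta)|\le C(|x|^\theta+|y|^\theta)\,T(\xi,\eta).
$$
Since $T1=1$ and $\theta<n$, this region contributes at most $C\int d(q,x)^\theta\,d\mu\le Ct^\theta$ to the double integral.

In the remaining region, $\xi$ or $\eta$ lies in a cap of measure $O(t^n)$. By \eqref{e:growth} and the symmetry of $\hat d$, the integral of $T'$ in either variable is bounded, and the same is true of $T$. So this region contributes $O(t^n)$. \qed

\begin{thebibliography}{99}
\bibitem{ABE} M. Ahmedou, M. Ben Ayed and K. El Mehdi, On the Nirenberg problem on spheres: arbitrarily many solutions in a perturbative setting, arXiv:2407.18622.
\bibitem{AGP} A. Ambrosetti, J. Garcia Azorero and I. Peral, Perturbation of $\Delta u+u^{(N+2)/(N-2)}=0$, the scalar curvature problem in $\R^N$, and related topics, J. Funct. Anal. 165 (1999).
\bibitem{Au} T. Aubin, \emph{Some Nonlinear Problems in Riemannian Geometry}, Springer, 1998.
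\bibitem{BC} A. Bahri and J.-M. Coron, The scalar-curvature problem on the standard three-dimensional sphere, J. Funct. Anal. 95 (1991).
\bibitem{Bo} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.
\bibitem{BE} J.-P. Bourguignon and J.-P. Ezin, Scalar curvature functions in a conformal class of metrics and conformal transformations, Trans. Amer. Math. Soc. 301 (1987).
\bibitem{CJW} Y. Canzani, D. Jakobson and I. Wigman, Scalar curvature and $Q$-curvature of random metrics, arXiv:1002.0030.
\bibitem{CY87} S.-Y. A. Chang and P. Yang, Prescribing Gaussian curvature on $S^2$, Acta Math. 159 (1987).
\bibitem{CY91} S.-Y. A. Chang and P. Yang, A perturbation result in prescribing scalar curvature on $S^n$, Duke Math. J. 64 (1991).
\bibitem{CLZ} Y.-H. Chen, C. Liu and Y. Zheng, Existence results for the fractional Nirenberg problem, arXiv:1406.2770.
\bibitem{DST} H. Duminil-Copin, V. Sidoravicius and V. Tassion, Absence of infinite cluster for critical Bernoulli percolation on slabs, Comm. Pure Appl. Math. 69 (2016).
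\bibitem{ES} J. Escobar and R. Schoen, Conformal metrics with prescribed scalar curvature, Invent. Math. 86 (1986).
\bibitem{GZ} C. R. Graham and M. Zworski, Scattering matrix in conformal geometry, Invent. Math. 152 (2003).
\bibitem{JLX2} T. Jin, Y. Y. Li and J. Xiong, On a fractional Nirenberg problem, part II: existence of solutions, arXiv:1309.4666.
\bibitem{JLX3} T. Jin, Y. Y. Li and J. Xiong, The Nirenberg problem and its generalizations: a unified approach, arXiv:1411.5743.
\bibitem{KW} J. Kazdan and F. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974); Scalar curvature and conformal deformation of Riemannian structure, J. Differential Geom. 10 (1975).
\bibitem{Le} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{Li1} Y. Y. Li, Prescribing scalar curvature on $S^n$ and related problems, part I, J. Differential Equations 120 (1995).
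\bibitem{Li2} Y. Y. Li, Prescribing scalar curvature on $S^n$ and related problems, part II: existence and compactness, Comm. Pure Appl. Math. 49 (1996).
\bibitem{MM} A. Malchiodi and M. Mayer, Prescribing Morse scalar curvatures: pinching and Morse theory, arXiv:1909.03190.
\bibitem{NS} F. Nazarov and M. Sodin, On the number of nodal domains of random spherical harmonics, Amer. J. Math. 131 (2009).
\bibitem{Nd} C. B. Ndiaye, Multiple solutions for the scalar curvature problem on the sphere, Comm. Partial Differential Equations 31 (2006).
\bibitem{TWZ} Z. Tang, H. Wang and N. Zhou, On the density and multiplicity of solutions to the fractional Nirenberg problem, arXiv:2211.00370.
\bibitem{WY} J. Wei and S. Yan, Infinitely many solutions for the prescribed scalar curvature problem on $\mathbb S^N$, J. Funct. Anal. 258 (2010).
\end{thebibliography}
\end{document}
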